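# Bicliques and cliques in $K_{s,t}$-free graphs: the sharp threshold for $s=3$ and unbounded exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\mathrm{ex}(n,K_{a,b},K_{3,t})=\Theta(n^3)$ whenever $3<a\le b<t$. This includes the last open case, $\mathrm{ex}(n,K_{4,4},K_{3,5})$. For general $s$ we prove that $\mathrm{ex}(n,K_{a,b},K_{s,t})=\Omega(n^{\lfloor\sqrt s\rfloor+1})$ whenever $s\le a\le b<t$ and $t\ge t_0(s)$. The exponent is independent of $a,b$ and tends to infinity with $s$. The same method gives $\mathrm{ex}(n,K_m,K_{3,t})=\Theta(n^2)$ for all $4\le m<t$.

## 1. Introduction

Let $\mathrm{ex}(n,F,H)$ be the maximum number of copies of $F$ in an $n$-vertex $H$-free graph [1]. For $2\le s\le a\le b$, the function $\mathrm{ex}(n,K_{a,b},K_{s,t})$ is zero if $t\le b$, and is $O(n^s)$ if $t>b$.

### Previous results

For $s=2$, Pohoata, Tidor and Yu [8] showed that the upper bound is tight already at $t=b+1$; see also Taranchuk [10]. For $s=3$ and $3<a\le b$, the order $\Theta(n^3)$ was proved

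- for sufficiently large $t$, by Janzer, Longbrake and Yepremyan [5];
- for $t\ge 2\max\{3,\lceil b/2\rceil\}+1$, by Hou, Hu and Wang [4];
- for $t\ge b+1$ when $b\ge5$, by Wang, Yang and Zhou [11].

As noted in [11], this settles the case $s=3$ of [5, Conjecture 6.1] apart from $b=4$.

For general $s$ and large $t$, Ma, Yuan and Zhang [7] proved
$$\mathrm{ex}(n,F,K_{s,t})=\Omega\big(n^{v(F)-e(F)/s}\big).\tag{1}$$
For $F=K_{a,b}$ the exponent is $s-(a-s)(b-s)/s$, which is not positive once $a,b\ge2s$. For $s\geq 4$ and large $a,b$, the best earlier bound we know of is $\Omega(n^3)$, inherited from $s=3$.

For cliques, Zhang and Ge [12] proved $\mathrm{ex}(n,K_m,K_{2,t})=\Theta(n^{3/2})$ for $t\ge 2m-3\ge3$. For $s=3$, the bound (1) has the correct order $n^2$ when $m\in\{3,4\}$, but falls below $n^2$ when $m\ge5$.

### New results

**Theorem 1.** *If $t\ge5$ and $3\le a\le b<t$, then $\mathrm{ex}(n,K_{a,b},K_{3,t})=\Theta(n^3)$. In particular, for $3<a\le b$ the order is $n^3$ if and only if $t\ge b+1$.*

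The new case is $t=5$. Our proof covers all $t\ge5$ at once.

**Theorem 2.** *Let $s\ge2$, $u=\lfloor\sqrt s\rfloor+1$ and $t>(u^4+u^2)^{u-1}$. Then*
$$\mathrm{ex}(n,K_{a,b},K_{s,t})=\Omega(n^{u})\qquad\text{for all } s\le a\le b<t,$$
$$\mathrm{ex}(n,K_m,K_{s,t})=\Omega(n^{(u+1)/2})\qquad\text{for all } s\le m<t.$$

For example, for every $s\ge9$ there are $K_{s,t}$-free graphs with $\Omega(n^4)$ copies of any given $K_{a,b}$ with $a,b\ge s$, provided $t$ is large. For $b$ large in terms of $s$, Theorem 2 holds at the smallest possible value $t=b+1$. It does not match the upper bound $O(n^s)$ when $s\ge4$.

**Theorem 3.** *If $4\le m<t$, then $\mathrm{ex}(n,K_m,K_{3,t})=\Theta(n^2)$.*

To our knowledge, this order was not previously known for any $m\ge5$, even for large $t$.

### Method

We use the point–hyperplane framework of [4, 5, 8], including the idea from [5] of choosing the duality at random. For $s=3$ we use the point set of [11], with a different choice of polynomial when $t=5$. For general $s$ we use random varieties, following Bukh [2, 3] and Sudakov and Tomon [9].

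The earlier constructions make every $s$ points independent, which is impossible at the required density when $s\ge4$ (see Section 6). We instead work in a vector space of dimension $2u$ with $u\le s$, and we allow degenerate configurations. A thinning lemma removes these at the cost of a constant factor, even when their number has the same order as the number of edges.

All implied constants depend only on the fixed graph parameters.

## 2. Upper bounds

These arguments are standard. Let $G$ be a $K_{s,t}$-free graph on $n$ vertices and let $a,b\ge s$. Once $s$ vertices on one side of a $K_{a,b}$ are chosen, there are $O(1)$ choices for the other side, and then $O(1)$ choices for the remaining vertices. So $G$ has $O(n^s)$ copies of $K_{a,b}$.

Now let $s=3$. From $\sum_v\binom{d(v)}3\le(t-1)\binom n3$ we get $\sum_v d(v)^3=O(n^3)$. The neighbourhood of $v$ is $K_{2,t}$-free, so it spans $O(d(v)^{3/2})$ edges by the Kővári–Sós–Turán theorem. By Cauchy–Schwarz,
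$$\sum_v d(v)^{3/2}\le\Big(n\sum_v d(v)^3\Big)^{1/2}=O(n^2).$$
Hence $G$ has $O(n^2)$ triangles. Each lies in $O(1)$ copies of $K_m$. This proves the upper bounds in Theorems 1 and 3.

## 3. From point sets to graphs

Fix integers $2\le u\le s\le T$; later we take $T=t-1$. Let $q$ be a large odd prime and let $V=\mathbb F_q^{2u}$. A *$k$-space* is a $k$-dimensional linear subspace, and a *point* is a $1$-space. The number of $k$-spaces in $\mathbb F_q^N$ is $(1+O(1/q))q^{k(N-k)}$. The *rank* of a set of points is the dimension of its span.

Let $X$ be a set of points of $V$, and write $X\cap W$ for the set of points of $X$ contained in a subspace $W$. A $u$-space $W$ is

- *rich* if $|X\cap W|=T$ and every $u$ of these points span $W$;
- *heavy* if $|X\cap W|>T$.

Let $\omega$ be a nondegenerate symmetric or alternating bilinear form on $V$. Let $G_\omega$ be the graph on $X$ in which distinct points are adjacent when they are orthogonal. A *bad star* is a star in $G_\omega$ whose leaf set $A$ satisfies $|A|=s$ and $|X\cap A^\perp|>T$. Every copy of $K_{s,T+1}$ in $G_\omega$ contains a bad star.

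A *random form*, of symmetric or alternating type, is chosen uniformly among the nondegenerate forms of that type. By the Schwartz–Zippel lemma, a proportion $1-O(1/q)$ of all forms of either type are nondegenerate. So conditioning on nondegeneracy increases the probability of any event by a factor of at most $1+O(1/q)$.

**Proposition 4.** *Suppose that for every large odd prime $q$ there is a point set $X$ in $V$ with the following properties.*

- **(P1)** $|X|=O(q^u)$.
- **(P2)** *There are $\Omega(q^{u^2})$ rich $u$-spaces.*
- **(P3)** *For every $\varepsilon>0$ there is a constant $C$ such that, for all large $q$, a random form of either type has at most $Cq^{2u-1}$ bad stars with probability at least $1-\varepsilon$.*

*Then, for $s\le a\le b\le T$ and $s\le m\le T$,*
$$\mathrm{ex}(n,K_{a,b},K_{s,T+1})=\Omega(n^u),\qquad \mathrm{ex}(n,K_m,K_{s,T+1})=\Omega(n^{(u+1)/2}).$$

The proof uses two lemmas.

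**Lemma 5 (thinning).** *Let $\mathcal K$ be a nonempty family of $k$-subsets of a finite set $E$, such that each element lies in at most $\Delta$ members of $\mathcal K$. Let $\mathcal B$ be a family of $s$-subsets of $E$, none of which is contained in a member of $\mathcal K$. Put $L=s\Delta|\mathcal B|/|\mathcal K|$. Then some $E'\subseteq E$ contains no member of $\mathcal B$ and at least $2^{-k-L}|\mathcal K|$ members of $\mathcal K$.*

*Proof.* Let $E_0$ be a uniformly random subset of $E$. Obtain $E'$ from $E_0$ by removing the union of all members of $\mathcal B$ contained in $E_0$. Then $E'$ contains no member of $\mathcal B$.

For $K\in\mathcal K$, let $\ell(K)$ be the number of $B\in\mathcal B$ that meet $K$. Each $B$ meets at most $s\Delta$ members of $\mathcal K$, so the average of $\ell(K)$ is at most $L$.

Fix $K$, and for each $B$ meeting $K$ select an element of $B\setminus K$. If $E_0$ contains $K$ and none of the selected elements, then $K\subseteq E'$. This has probability at least $2^{-k-\ell(K)}$. By convexity, the expected number of members of $\mathcal K$ contained in $E'$ is at least $2^{-k-L}|\mathcal K|$. ∎

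We shall use the following elementary inequality for a random variable $Y$:
$$0\le Y\le M,\quad \mathbb EY\ge\gamma M\quad\Longrightarrow\quad \Pr(Y\ge\gamma M/2)\ge\gamma/2.\tag{2}$$

**Lemma 6.** *Assume (P2). There is $c>0$ such that, for large $q$, each of the following events has probability at least $c$.*

*(a) For a random symmetric form, at least $cq^{u^2}$ rich spaces $W$ have $W^\perp$ rich and $W\cap W^\perp=0$.*

*(b) For a random alternating form, at least $cq^{u(u+1)/2}$ rich spaces $W$ have $W=W^\perp$.*

*Proof.* (a) A $u$-space has exactly $q^{u^2}$ complements, so it is complementary to all but $O(q^{u^2-1})$ of the $u$-spaces. Hence there are $\Omega(q^{2u^2})$ ordered pairs $(W,W')$ of complementary rich spaces.

Fix such a pair and write a symmetric form in a basis adapted to $W\oplus W'$. The form is nondegenerate with $W^\perp=W'$ exactly when its off-diagonal block vanishes and both diagonal blocks are nonsingular. This has probability $(1+O(1/q))q^{-u^2}$. So the count in (a) has expectation $\Omega(q^{u^2})$. It is always $O(q^{u^2})$, and (2) applies.

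(b) Every nondegenerate alternating form on $V$ has exactly
$$\prod_{i=1}^u(q^i+1)=\Theta(q^{u(u+1)/2})$$
Lagrangians, that is, spaces with $W=W^\perp$. By $\mathrm{GL}(V)$-symmetry, all $u$-spaces are equally likely to be Lagrangian. So the expected proportion of Lagrangians that are rich is $\Omega(1)$, and (2) applies again. ∎

*Proof of Proposition 4.* Apply (P3) with $\varepsilon=c/2$. We obtain a symmetric form as in Lemma 6(a) and an alternating form as in Lemma 6(b), each with $O(q^{2u-1})$ bad stars. In each case we apply Lemma 5 with $E=E(G_\omega)$ and with $\mathcal B$ the family of edge sets of bad stars.

*Bicliques.* Each unordered pair $\{W,W^\perp\}$ from Lemma 6(a) gives a different copy of $K_{T,T}$, with sides $X\cap W$ and $X\cap W^\perp$. Let $\mathcal K$ consist of their edge sets, so that $|\mathcal K|=\Omega(q^{u^2})$.

No such copy contains a bad star. Indeed, the $s\ge u$ leaves of a star span $W$ or $W^\perp$, so their orthogonal complement contains exactly $T$ points of $X$.

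A copy containing an edge $xy$ is determined by a $u$-space $W$ with $x\subseteq W\subseteq y^\perp$. Since $\dim(y^\perp/x)=2u-2$, we may take $\Delta=O(q^{(u-1)^2})$. As $(u-1)^2+(2u-1)=u^2$, we have $L=O(1)$. Lemma 5 gives a $K_{s,T+1}$-free graph on $X$ with $\Omega(q^{u^2})$ copies of $K_{T,T}$.

*Cliques.* Each $W$ from Lemma 6(b) gives a different copy of $K_T$, on the vertex set $X\cap W$. Let $\mathcal K$ consist of their edge sets. As before, none contains a bad star.

The ends of an edge span a totally isotropic $2$-space $U$. The Lagrangians containing $U$ correspond to the Lagrangians of $U^\perp/U$, so we may take $\Delta=O(q^{(u-2)(u-1)/2})$. Since
$$\tfrac12(u-2)(u-1)+(2u-1)=\tfrac12u(u+1),$$
we again have $L=O(1)$. We obtain a $K_{s,T+1}$-free graph on $X$ with $\Omega(q^{u(u+1)/2})$ copies of $K_T$.

*Conclusion.* In a $K_{s,T+1}$-free graph, any $s$ vertices have at most $T$ common neighbours. So a copy of $K_{a,b}$ with $a,b\ge s$ lies in $O(1)$ copies of $K_{T,T}$, and a copy of $K_m$ with $m\ge s$ lies in $O(1)$ copies of $K_T$. The two counts above therefore also hold for $K_{a,b}$ and $K_m$.

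Given large $n$, use (P1) and Bertrand's postulate to choose a prime $q=\Theta(n^{1/u})$ with $|X|\le n$. Adding isolated vertices finishes the proof. ∎

## 4. Proof of Theorems 1 and 3

Let $u=s=3$ and $T=t-1\ge4$. By Section 2 and Proposition 4, it suffices to verify (P1)–(P3).

Identify $V$ with $\mathbb F_q^3\times\mathbb F_{q^2}\times\mathbb F_q$, and let $N(\zeta)=\zeta^{q+1}\in\mathbb F_q$ be the norm. Choose $f\in\mathbb F_q[x]$ to be

- monic of degree $T$, if $T\ge5$;
- of degree exactly $3$, if $T=4$.

Let $X$ be the set of points spanned by the vectors
$$\big(1,\ x,\ x^2,\ \zeta,\ N(\zeta)+f(x)\big),\qquad x\in\mathbb F_q,\ \zeta\in\mathbb F_{q^2}.$$
For $T\ge5$ this is the set used in [11]. We have $|X|=q^3$, so (P1) holds.

Let $\pi:V\to\mathbb F_q^3$ be the projection onto the first three coordinates, and let $Z=\ker\pi$. For $c\in\mathbb F_q$ let $F_c=\pi^{-1}\langle(1,c,c^2)\rangle$. Each $F_c$ is a $4$-space containing $Z$, and any three distinct $F_c$ span $V$.

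**Lemma 7.** *Any three points of $X$ are independent. Consequently, every $3$-space contains at most $q+2$ points of $X$.*

*Proof.* A linear dependence among three distinct points has all coefficients nonzero. Up to three vectors $(1,x,x^2)$ with distinct $x$ are independent, so applying $\pi$ shows that the three points have the same $x$. The three pairs $(\zeta,N(\zeta))$ then lie on an affine $\mathbb F_q$-line.

Thus, for some $\zeta_0$ and some $\eta\ne0$, the function $\lambda\mapsto N(\zeta_0+\lambda\eta)$ on $\mathbb F_q$ agrees with an affine function at three values of $\lambda$. This is impossible, since it is a quadratic polynomial with leading coefficient $N(\eta)\ne0$.

For the second statement, fix a point of $X$ in the $3$-space. Each of the $q+1$ two-dimensional subspaces of the $3$-space through this point contains at most one further point of $X$. ∎

**Lemma 8.** *Every heavy $3$-space lies in some $F_c$. Moreover, $f$ can be chosen so that (P2) holds.*

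*Proof.* Let $W$ be a $3$-space. If $\dim\pi(W)\le1$ and $W$ contains a point of $X$, then $W$ lies in some $F_c$.

If $\dim\pi(W)=2$, then $(1,c,c^2)\in\pi(W)$ for at most two values of $c$. For each of them $W\cap F_c$ is a $2$-space, which contains at most two points of $X$. So $|X\cap W|\le4\le T$.

If $\dim\pi(W)=3$, then $W$ is the graph of a linear map on $\mathbb F_q^3$. Its vector above $(1,x,x^2)$ is $(1,x,x^2,A(x),C(x))$, where $A\in\mathbb F_{q^2}[x]$ and $C\in\mathbb F_q[x]$ have degree at most $2$. These spaces correspond bijectively to the $q^9$ pairs $(A,C)$. Let $\bar A$ be obtained from $A$ by raising each coefficient to the $q$th power. The points of $X\cap W$ correspond to the roots in $\mathbb F_q$ of
$$P=f+A\bar A-C\in\mathbb F_q[x].$$
There are three cases.

- If $T\ge5$, then $P$ is monic of degree $T$.
- If $T=4$ and $\deg A=2$, then $\deg P=4$, because the norm of the leading coefficient of $A$ is nonzero.
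- If $T=4$ and $\deg A\le1$, then $\deg P=\deg f=3$.

In each case $P$ is nonzero of degree at most $T$, so $W$ is not heavy. This proves the first statement.

Now choose $f$ uniformly among the permitted polynomials. Fix one of the $q^9-q^7$ pairs $(A,C)$ with $\deg A=2$.

If $T\ge5$, then $P$ is a uniformly random monic polynomial of degree $T$. It has $T$ distinct roots in $\mathbb F_q$ with probability $\binom qT/q^T$.

If $T=4$, then $P$ is uniformly distributed over all but $q^3$ of the $q^4$ quartics with a fixed leading coefficient. It has four distinct roots in $\mathbb F_q$ with probability at least $\big(\binom q4-q^3\big)/q^4$.

By Lemma 7, $W$ is therefore rich with probability at least $1/T!-o(1)$. So some $f$ gives $\Omega(q^9)$ rich spaces. ∎

**Lemma 9.** *A random form of either type has $O(q^5)$ bad stars with probability $1-O(1/q)$. In particular, (P3) holds.*

*Proof.* With probability $1-O(1/q)$, the restriction $\omega|_Z$ is nondegenerate in the symmetric case and nonzero in the alternating case. Assume this holds. The radical of $\omega$ on the $3$-space $Z^\perp$ is $R=Z\cap Z^\perp$, which is also the radical of $\omega|_Z$. So $R=0$ in the symmetric case, and $\dim R=1$ in the alternating case.

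By Lemma 7, the leaves of a bad star span a $3$-space $W$. The space $W^\perp$ is heavy and contains the centre of the star. By Lemma 8, there are $O(q^4)$ heavy spaces. If $W$ itself is not heavy, it accounts for at most $\binom T3(q+2)$ bad stars. Such spaces contribute $O(q^5)$ bad stars in total.

Suppose now that both $W$ and $W^\perp$ are heavy, say $W^\perp\subseteq F_c$ and $W\subseteq F_{c'}$. Then
$$F_c^\perp\subseteq W\subseteq F_{c'}.$$
So $F_c^\perp$ and $F_{c'}^\perp$ are mutually orthogonal $2$-spaces inside the $3$-space $Z^\perp$. This is impossible if $R=0$.

In the alternating case, their images in the symplectic plane $Z^\perp/R$ are nonzero and mutually orthogonal. The images are therefore equal and one-dimensional. It follows that $R\subseteq F_c^\perp=F_{c'}^\perp$, so $c=c'$ and $F_c\subseteq R^\perp$. Since any three of the $F_c$ span $V$, at most two values of $c$ are possible.

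For each such $c$ there are at most $q+1$ three-dimensional spaces $W$ between $F_c^\perp$ and $F_c$. Each accounts for at most $(q+2)^4$ bad stars. This contribution is also $O(q^5)$. ∎

Proposition 4 now gives the lower bounds in Theorems 1 and 3. ∎

## 5. Proof of Theorem 2

### 5.1. Two facts about random polynomials

We use the following standard results.

- **Bézout's inequality.** For the common zero set of polynomials of degrees at most $e_1,\dots,e_j$, where each $e_i\ge1$, the degrees of the irreducible components sum to at most $e_1\cdots e_j$.
- **Lang–Weil [6].** An algebraic set of dimension $M$, with bounded degree and bounded ambient dimension, has $O(q^M)$ points over $\mathbb F_q$. If it is geometrically irreducible and defined over $\mathbb F_q$, it has $(1+O(q^{-1/2}))q^M$ such points.

**Lemma 10.** *A uniformly random homogeneous polynomial of degree $e$ over $\mathbb F_q$ vanishes at $j\le e+1$ given distinct projective points over $\overline{\mathbb F}_q$ with probability at most $q^{-j}$.*

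*Proof.* For each of the points, some product of $e$ linear forms over $\overline{\mathbb F}_q$ vanishes at all the other points but not at that one. So the polynomials vanishing at all $j$ points form a subspace of codimension $j$ over $\overline{\mathbb F}_q$. Linear independence is preserved under field extension. Hence those with coefficients in $\mathbb F_q$ form a subspace of codimension at least $j$ over $\mathbb F_q$. ∎

**Lemma 11.** *Fix $k,e\ge1$ and put $D=e^k$. With probability at least $(1-o(1))/D!$, a uniformly random $k$-tuple $F$ of polynomials of degree at most $e$ in $k$ variables has at least $D$ common zeros in $\mathbb F_q^k$.*

*Proof.* Let $\mathbb A^M$ be the space of such tuples. Define $\mathcal Y\subseteq\mathbb A^M\times(\mathbb A^k)^D$ by the $kD$ equations
$$F(p_1)=\dots=F(p_D)=0.$$
Let $\mathcal U\subseteq\mathcal Y$ be the open subset on which the $p_i$ are distinct and the Jacobian of $F$ is nonsingular at each $p_i$.

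At a point of $\mathcal U$, the Jacobian of the defining equations with respect to $(p_1,\dots,p_D)$ is block diagonal and invertible. So $\mathcal Y$ is smooth of dimension $M$ there.

The set $\mathcal U$ has an $\mathbb F_q$-point. To see this, fix an $e$-element set $S\subseteq\mathbb F_q$, take the $j$th polynomial to be $\prod_{c\in S}(z_j-c)$, and let the $p_i$ enumerate $S^k$.

By smoothness, a unique geometrically irreducible component $\mathcal Y_0$ of $\mathcal Y$ passes through this point. It is invariant under Frobenius, and hence defined over $\mathbb F_q$. It has dimension $M$, and it has bounded degree by Bézout. The set $\mathcal Y_0\setminus\mathcal U$ is a proper closed subset of bounded degree. By Lang–Weil,
$$|\mathcal U(\mathbb F_q)|\ge(1-o(1))q^M.$$

Nonsingular zeros are isolated, so by Bézout each $F$ has at most $D$ of them. Thus each $F$ occurs in at most $D!$ points of $\mathcal U$, and the lemma follows. ∎

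### 5.2. The point set

Let $u=\lfloor\sqrt s\rfloor+1$, so that
$$2\le u\le s,\qquad (u-1)^2\le s<u^2.$$
Put $d=u^2$ and $T=t-1$. By hypothesis, $T\ge d^{u-1}(d+1)^{u-1}$, and in particular $T\ge s$.

**Lemma 12.** *For large $q$ there is a point set $X$ in $V=\mathbb F_q^{2u}$ that satisfies (P1), (P2) and the following.*

*(i) No $u$-space is heavy.*

*(ii) For each $r<u$, the number of $s$-subsets of $X$ of rank $r$ is $O(q^{u+r-1})$.*

*Proof.* The integers $d^{u-1}$ and $(d+1)^{u-1}$ are coprime, and $T$ is at least their product. So we can write
$$T=\sum_{i=1}^h d_i^{\,u-1},\qquad d_i\in\{d,d+1\}.$$
For each $i$, choose $u-1$ uniformly random homogeneous polynomials of degree $d_i$ on $V$, with all choices independent. Let $X_i$ be the set of points at which these $u-1$ polynomials vanish, and let $X=\bigcup_iX_i$.

For $j\le d+1$ distinct points, we sum over their assignments to the sets $X_i$ and apply Lemma 10. This gives
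$$\Pr(\text{all $j$ points lie in }X)\le h^jq^{-j(u-1)}.\tag{3}$$
In particular, $\mathbb E|X|=O(q^{2u-1}q^{-(u-1)})=O(q^u)$.

*Heavy spaces.* Fix a $u$-space $W$ and an index $i$. Work in the projective space $\mathbb P(W)\cong\mathbb P^{u-1}$ over $\overline{\mathbb F}_q$, and reveal the polynomials defining $X_i$ one at a time.

Suppose that the first $j<u-1$ of them cut out a set of pure dimension $u-1-j$. By Bézout this set has $O(1)$ irreducible components. Each is infinite, so it contains $d+1$ distinct points. By Lemma 10, the probability that the next polynomial vanishes identically on some component is $O(q^{-d-1})$. If it does not, the new zero set has pure dimension $u-2-j$.

So with probability $1-O(q^{-d-1})$ the final zero set is finite, and then it has at most $d_i^{u-1}$ points. Summing over $i$ gives
$$\Pr(W\text{ is heavy})=O(q^{-u^2-1}).\tag{4}$$
There are $O(q^{u^2})$ choices of $W$, so (i) holds with probability $1-O(1/q)$.

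*Rich spaces.* Fix a $u$-space $W$. On an affine chart of $\mathbb P(W)$, the polynomials defining $X_i$ restrict to independent uniformly random polynomials of degree at most $d_i$ in $u-1$ variables. By Lemma 11 and independence, with probability $\Omega(1)$ we have
$$|X_i\cap W|\ge d_i^{u-1}\quad\text{for every }i.$$
In that case $W$ is rich unless one of the following three events occurs.

- $W$ is heavy. This has probability $o(1)$ by (4).
- Some point of $W$ lies in two of the $X_i$. This has probability $O(q^{u-1}q^{-2(u-1)})=o(1)$.
- Some $u$ distinct points of $X\cap W$ are dependent. The number of dependent $u$-sets of points in $W$ is $O(q^{(u-1)^2+u-2})=O(q^{u(u-1)-1})$. By (3), this event has probability $O(1/q)$.

So $W$ is rich with probability $\Omega(1)$. By (2), there is a constant $c'>0$ such that, with probability at least $c'$, there are at least $c'q^{u^2}$ rich spaces.

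*Sets of low rank.* Let $r=u-j$ with $1\le j<u$. There are $O(q^{u^2-j^2})$ subspaces of dimension $r$, and each contains $O(q^{s(r-1)})$ sets of $s$ points. Since $s\le d$, inequality (3) shows that the expected number of $s$-subsets of $X$ of rank $r$ is $O(q^{u^2-j^2-sj})$. This is $O(q^{u+r-1})$, because
$$(u^2-j^2-sj)-(u+r-1)=(u-1)^2-sj-j(j-1)\le0.$$
The last inequality uses $s\ge(u-1)^2$.

By Markov's inequality, (P1) and (ii) hold, with sufficiently large constants, with probability at least $1-c'/2$. Therefore all four properties hold together with probability at least $c'/2-o(1)>0$. ∎

### 5.3. Counting bad stars

Fix $X$ as in Lemma 12. It remains to verify (P3). By (i), every subspace of dimension at most $u$ contains at most $T$ points of $X$. If a set $A$ has rank at least $u$, then $\dim A^\perp\le u$. So the leaf set of a bad star has rank less than $u$.

Fix an $s$-set $A\subseteq X$ of rank $r<u$ and a point $y\in X\setminus A$, represented by a nonzero vector. Before we condition on nondegeneracy, $\omega(y,\cdot)$ is a uniformly random linear functional in the symmetric case. In the alternating case it is uniform among the functionals that vanish at $y$. In both cases,
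$$\Pr(y\perp A)=\begin{cases}O(q^{-r})&\text{if } y\notin\langle A\rangle,\\ O(q^{1-r})&\text{if } y\in\langle A\rangle.\end{cases}$$

There are $O(q^u)$ points $y$ of the first kind and at most $T$ of the second kind. So the expected number of stars with leaf set $A$ is $O(q^{u-r})$. By (ii), the expected number of bad stars is at most
$$\sum_{r<u}O\big(q^{u+r-1}\cdot q^{u-r}\big)=O(q^{2u-1}).$$
Markov's inequality gives (P3), and Proposition 4 proves Theorem 2. ∎

## 6. Concluding remark

For $4\le s<a\le b<t$, the order of $\mathrm{ex}(n,K_{a,b},K_{s,t})$ remains open. The argument of Section 4 has no direct analogue with $u=s\ge4$. Indeed, suppose that every four points of $X\subseteq\mathrm{PG}(2s-1,q)$ are independent. Then distinct secant lines of $X$ can meet only in $X$, so
$$(q-1)\binom{|X|}2=O(q^{2s-1}).$$
This gives $|X|=O(q^{s-1})$, whereas the construction needs $\Theta(q^s)$ points. It would be interesting to know whether the exponent $\lfloor\sqrt s\rfloor+1$ in Theorem 2 can be replaced by a linear function of $s$, uniformly in $a$ and $b$.
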